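\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Rayleigh waves and boundary regularity]{The boundary regularity needed to trap Rayleigh waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Because of Rayleigh surface waves, every $C^\infty$ obstacle is trapping for the traction-free problem of linear elasticity. We show that in the plane the exact regularity threshold for this phenomenon is $C^{1,1/2}$. If the normal has modulus of continuity $o(t^{1/2})$, the local energy does not decay uniformly. For star-shaped obstacles there are then resonances converging to the real axis, and we obtain their Weyl asymptotics and bounds for their widths which are optimal in every class $C^{1,\alpha}$, $1/2<\alpha<1$. On the other hand, some $C^{1,1/2}$ perturbations of the disc have a resonance-free strip and satisfy the non-trapping resolvent estimate. In dimensions $d\ge3$ we prove that uniform decay fails for all $C^{1,\alpha}$ obstacles with $\alpha>6/7$.
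\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^d$, $d\ge2$, be the closure of a bounded domain with a connected $C^1$ boundary $\Gamma$. Put $\Omega=\R^d\setminus\mathcal O$ and let $\nu$ be the unit normal pointing into $\Omega$. We study the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{l}
\partial_t^2u-{\rm div}\,\sigma(\nabla u)=0\quad\mbox{in}\quad\R\times\Omega,\\
\sigma(\nabla u)\nu=0\quad\mbox{on}\quad\R\times\Gamma,
\end{array}
\right.
\end{equation}
where $\sigma(G)=\lambda_0({\rm tr}\,G){\rm Id}+\mu_0(G+{}^tG)$ and $\lambda_0,\mu_0>0$ are constants. The speeds of the bulk waves are $c_p=(\lambda_0+2\mu_0)^{1/2}$ and $c_s=\mu_0^{1/2}$. Let $L$ be the self-adjoint operator associated with the form
$$\cA(u,\varphi)=\int_\Omega\sigma(\nabla u):\overline{\nabla\varphi},\quad u,\varphi\in H^1(\Omega;\C^d).$$
If $\chi\in C_0^\infty(\R^d)$ equals $1$ near $\mathcal O$, the operator $R_\chi(\lambda)=\chi(L-\lambda^2)^{-1}\chi$ continues meromorphically from $\im\lambda>0$ across the positive real axis, and its poles are called resonances. The non-trapping estimate reads
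\begin{equation}\label{eq:1.2}
\|R_\chi(\lambda)\|_{L^2\to L^2}\lesssim\lambda^{-1},\quad\lambda\gg1.
\end{equation}
Given $R\gg1$, denote by $p_R(t)$ the supremum of the energy in $|x|\le R$ at time $t$, taken over the solutions of (\ref{eq:1.1}) with total energy one and initial data supported in $|x|\le R$. One says that the local energy decays uniformly if $p_R(t)\to0$ as $t\to\infty$.

A traction-free boundary carries the surface waves of Rayleigh \cite{kn:R}, which travel with a speed $c_R<c_s$. For $\Gamma\in C^\infty$ their effect is well understood, most of the literature being written for $d=3$. Taylor \cite{kn:T} described them as a propagation of singularities along $\Gamma$. Following the work \cite{kn:IN} on the ball, Kawashita \cite{kn:K} proved that they prevent uniform decay for every obstacle. Stefanov and Vodev obtained resonances $\lambda_j$ with
\begin{equation}\label{eq:1.3}
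\im\lambda_j=O(|\lambda_j|^{-\infty}),
\end{equation}
first for strictly convex obstacles \cite{kn:SV1} and then for arbitrary ones \cite{kn:SV2}. For analytic boundaries the decay in (\ref{eq:1.3}) is exponential \cite{kn:V1}. Under a non-trapping type condition, Sj\"ostrand and Vodev \cite{kn:SjV} showed that the number of these resonances of modulus at most $\Lambda$ is
\begin{equation}\label{eq:1.4}
(2\pi c_R)^{1-d}\,{\rm Vol}\{\xi\in\R^{d-1}:|\xi|\le1\}\,{\rm Vol}(\Gamma)\,\Lambda^{d-1}+O(\Lambda^{d-2}).
\end{equation}
Stefanov \cite{kn:S} proved the corresponding lower bound for arbitrary obstacles. See also \cite{kn:CP} for quasimodes and \cite{kn:KN}, \cite{kn:H} for anisotropic media.

All these results rely on pseudodifferential parametrices on a $C^\infty$ boundary. To our knowledge, it was not known how much smoothness is really needed for Rayleigh waves to be trapped. We answer this question in the plane and obtain a partial answer in higher dimensions. Set
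$$\omega(t)=\sup\{|\nu(x)-\nu(x')|:x,x'\in\Gamma,\ |x-x'|\le t\}.$$
Our first result holds for obstacles of any shape.

\begin{Theorem}\label{thm1}
Suppose that either $d=2$ and $\liminf_{t\to0}t^{-1/2}\omega(t)=0$, or $d\ge3$ and $\Gamma\in C^{1,\alpha}$ with $6/7<\alpha\le1$. Then there are $\lambda_j\to+\infty$ and $u_j\in D(L)$, supported in any prescribed neighbourhood of $\Gamma$, such that $\|u_j\|_{L^2}=1$ and
\begin{equation}\label{eq:1.5}
\|(L-\lambda_j^2)u_j\|_{L^2}=o(\lambda_j).
\end{equation}
More precisely, the left-hand side is $O(\lambda_j^{3/2}\omega(1/\lambda_j))$ if $d=2$ and $O(\lambda_j^{2-7\alpha/6})$ if $d\ge3$. In particular, (\ref{eq:1.2}) fails and $p_R(t)=1$ for all $t$.
\end{Theorem}

Quasimodes of such low accuracy are not known to produce resonances (compare \cite{kn:TZ}). Nevertheless, we can describe the resonances near the real axis when $d=2$ and $\mathcal O$ is strictly star-shaped, that is,
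\begin{equation}\label{eq:1.6}
x\cdot\nu(x)>0\quad\mbox{on}\quad\Gamma.
\end{equation}

\begin{Theorem}\label{thm2}
Let $d=2$ and suppose that (\ref{eq:1.6}) holds and $\omega(t)=o(t^{1/2})$. Then there is $c_0>0$ such that the resonances in the strip $\re\lambda\ge1$, $|\im\lambda|\le c_0$, satisfy
\begin{equation}\label{eq:1.7}
|\im\lambda|\lesssim|\lambda|\,\omega(1/|\lambda|)^2=o(1),\quad|\lambda|\to\infty.
\end{equation}
The number $N(\Lambda)$ of those with $\re\lambda\le\Lambda$, counted with multiplicities, satisfies
\begin{equation}\label{eq:1.8}
N(\Lambda)=\frac{\ell}{\pi c_R}\,\Lambda+O\left(\int_{1/\Lambda}^1\frac{\omega(t)}{t^2}\,dt\right),
\end{equation}
where $\ell$ is the length of $\Gamma$.
\end{Theorem}

The remainder in (\ref{eq:1.8}) is always $o(\Lambda^{1/2})$. If $\Gamma\in C^{1,\alpha}$ with $1/2<\alpha<1$, it is $O(\Lambda^{1-\alpha})$, while (\ref{eq:1.7}) becomes $|\im\lambda|\lesssim|\lambda|^{1-2\alpha}$. The next theorem shows that neither the latter bound nor the regularity assumption can be improved.

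\begin{Theorem}\label{thm3}
Let $d=2$ and $1/2\le\alpha<1$. There exist obstacles satisfying (\ref{eq:1.6}), with boundaries arbitrarily close to a circle in $C^{1,\alpha}$, and constants $c,C>0$, such that there are no resonances in the region
\begin{equation}\label{eq:1.9}
\re\lambda\ge C,\quad|\im\lambda|\le c|\lambda|^{1-2\alpha},
\end{equation}
and $\|R_\chi(\lambda)\|_{L^2\to L^2}\lesssim|\lambda|^{2\alpha-2}$ there.
\end{Theorem}

For $\alpha=1/2$ the region (\ref{eq:1.9}) is a strip and the estimate is (\ref{eq:1.2}). Hence we have the following

\begin{corol}
Let $0<\alpha\le1$. The estimate (\ref{eq:1.2}) fails for every planar $C^{1,\alpha}$ obstacle if and only if $\alpha>1/2$. The same condition is necessary and sufficient for every strictly star-shaped planar $C^{1,\alpha}$ obstacle to have resonances converging to the real axis at infinity.
\end{corol}

\noindent
{\bf Remark.} We do not claim that the exponent $6/7$ is optimal. The difficulty for $d\ge3$ comes from the horizontally polarized shear waves, for which the Lopatinskii condition fails in the glancing region. We also leave open whether resonances converge to the real axis when (\ref{eq:1.6}) is dropped from Theorem \ref{thm2}.

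\medskip

The rate (\ref{eq:1.7}) agrees with the formal perturbation theory of Rayleigh waves on rough surfaces (e.g. see \cite{kn:MM}): a wave of frequency $\lambda$ should lose a fraction $\omega(1/\lambda)^2$ of its energy per wavelength. We cannot follow individual waves, since our approximate solutions have an error of order $\omega(1/\lambda)$, which is much larger. Instead, we transplant all flat Rayleigh waves of frequency close to $\lambda$ to $\Gamma$ and consider their span $\cR$. The operator induced on $\cR$ is self-adjoint, so the first order error does not affect the widths. The main point is an estimate on the orthogonal complement of $\cR$, without loss, in a layer of one wavelength along $\Gamma$. We derive it from a Rellich--Morawetz identity \cite{kn:M}. A crude parametrix was combined with a Rellich type estimate in \cite{kn:V3} for the scalar Dirichlet problem with Lipschitz coefficients. In our case the boundary term in the identity has no sign, and we show that it becomes coercive once the Rayleigh waves are removed.

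Section 2 treats the flat problem at a fixed tangential frequency. The space $\cR$ is built in Section 3 and the a priori estimates are proved in Section 4. In Section 5 we reduce the problem to $\cR$ and obtain Theorems \ref{thm1} and \ref{thm2} in the plane. Section 6 contains the lower bound for the radiated energy which gives Theorem \ref{thm3}. The case $d\ge3$ is considered in Section 7.

\section{The Lam\'e system on a half-line}

Fix $0<\delta\ll1$ and let $z\in I:=[1-\delta,1+\delta]$. The value of $\delta$ will matter only in Section 6. For $\xi\in\R$ and $v:\R_+\to\C^2$, let $\nabla v$ be the matrix with columns $i\xi v$ and $v'$. Set
$$\cA_0(v,\varphi)=\int_0^\infty\sigma(\nabla v):\overline{\nabla\varphi}\,dt,\qquad\cB_0(v,\varphi)=\cA_0(v,\varphi)-z^2(v,\varphi),$$
$$\|v\|_\eta^2=\int_0^\infty e^{-2\eta t}(|\nabla v|^2+|v|^2)\,dt,\qquad[v]_\eta=\sup_{\|\varphi\|_{-\eta}\le1}|\cB_0(v,\varphi)|.$$
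We call $v$ a traction-free solution if $\cB_0(v,\varphi)=0$ for all $\varphi\in C_0^\infty([0,\infty))$. Introduce
$$\rho_j=(\xi^2-z^2/c_j^2)^{1/2}\in[0,\infty)\cup i[0,\infty),\quad j=p,s,$$
$$\beta=2\mu_0\xi^2-z^2,\qquad D=\beta^2-4\mu_0^2\xi^2\rho_p\rho_s.$$
The functions
\begin{equation}\label{eq:2.1}
(i\xi,-\rho_p)e^{-\rho_pt},\qquad(\rho_s,i\xi)e^{-\rho_st}
\end{equation}
solve the Lam\'e system. Their tractions $\sigma(\nabla v)e_2$ at $t=0$ are $(-2i\mu_0\xi\rho_p,\beta)$ and $(-\beta,-2i\mu_0\xi\rho_s)$, with determinant $D$.

\begin{lemma}\label{lem2.1}
We have $D=0$ if and only if $c_R|\xi|=z$.
\end{lemma}

{\it Proof.} For $c_s|\xi|>z$ this is the classical definition of $c_R$. For $c_s|\xi|=z$ we have $D=z^4$, and for $z/c_p<|\xi|<z/c_s$ we have $\im D\ne0$. If $|\xi|\le z/c_p$, then $D\ge\beta^2>0$ because $2\mu_0<c_p^2$.
\eproof

For $\xi\ne0$ let $U_\xi$ be the Rayleigh mode, normalized in $L^2$ and smooth in $\xi$. Thus
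\begin{equation}\label{eq:2.2}
\cA_0(U_\xi,\varphi)=c_R^2\xi^2(U_\xi,\varphi).
\end{equation}
Fix $0<\gamma\ll1$ so that $U_\xi$ and all its derivatives are $O(e^{-5\gamma t})$ for $1/2\le c_R|\xi|\le2$. Let $\psi(\xi)$ be a smooth function supported in $|c_R|\xi|-1|<2\delta$ and equal to $1$ for $|c_R|\xi|-1|\le3\delta/2$. Put $p(v)=\psi(\xi)(v,U_\xi)$.

The normal fluxes of the two components of the momentum are given by
$$P(v)=2\re\sigma(\nabla v)e_2\cdot\overline{v'}-\sigma(\nabla v):\overline{\nabla v}+z^2|v|^2,$$
$$S(v,w)=\sigma(\nabla v)e_2\cdot\overline{i\xi w}+i\xi v\cdot\overline{\sigma(\nabla w)e_2}.$$
Take a non-decreasing $\chi_0\in C^\infty(\R)$ with $\chi_0=0$ for $t\le0$ and $\chi_0=1$ for $t\ge1$. Denote by $P_T(v)$ and $S_T(v,w)$ the integrals of $P(v)$ and $S(v,w)$ against $\chi_0'(t-T)dt$.

For $\xi$ in a bounded set it is convenient to use a first order system. Suppose that
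$$\cB_0(v,\varphi)=\int_0^\infty(g_0\cdot\overline\varphi+g_1\cdot\overline{\varphi'})\,dt$$
for compactly supported $\varphi$, and put $g=|g_0|+|g_1|$. By the Riesz theorem we can arrange that $\|e^{-\eta t}g\|_{L^2}\lesssim[v]_\eta$. The vector $\mathbf t=\sigma(\nabla v)e_2-g_1$ satisfies $\mathbf t(0)=0$ and $\mathbf t'=-i\xi\sigma(\nabla v)e_1-z^2v-g_0$. Define $Y=(A_p,B_p,A_s,B_s)$ by
$$A_p=\mathbf t_2+2i\mu_0\xi v_1,\quad B_p=\beta v_2+i\xi\mathbf t_1,\quad A_s=2i\mu_0\xi v_2-\mathbf t_1,\quad B_s=i\xi\mathbf t_2-\beta v_1.$$
When $g=0$ we have $A_p=c_p^2\,{\rm div}\,v$ and $A_s=\mu_0\,{\rm curl}\,v$. The map $(v,\mathbf t)\mapsto Y$ is invertible, since it consists of two blocks of determinant $\pm z^2$. Hence $|Y|+g$ is comparable to $|\nabla v|+|v|+g$. A direct computation gives
\begin{equation}\label{eq:2.3}
A_j'=B_j+O(g),\qquad B_j'=\rho_j^2A_j+O(g),
\end{equation}
\begin{equation}\label{eq:2.4}
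z^2P(v)=\sum_{j=p,s}\left(|B_j|^2-\rho_j^2|A_j|^2\right)+O(g|Y|+g^2).
\end{equation}
In particular, $P$ is constant on traction-free solutions. The form $S$ is a Wronskian, so it vanishes identically on them. The functions $n_j=B_j+\rho_jA_j$ satisfy
\begin{equation}\label{eq:2.5}
n_j'=\rho_jn_j+O(g),\qquad A_j'=-\rho_jA_j+n_j+O(g).
\end{equation}
Consequently, if $\rho_j\ge2\eta>0$ and $e^{-\eta t}Y\in L^2$, then
\begin{equation}\label{eq:2.6}
|n_j(t)|\lesssim\int_t^\infty e^{-2\eta(t'-t)}g(t')\,dt'.
\end{equation}
Finally, with $f=v(0)$ we have
\begin{equation}\label{eq:2.7}
n_p(0)=2i\mu_0\xi\rho_pf_1+\beta f_2,\qquad n_s(0)=-\beta f_1+2i\mu_0\xi\rho_sf_2,
\end{equation}
and this system has determinant $D$.

\begin{prop}\label{prop2.2}
There are constants $0<\gamma'<\gamma$ and $\xi_1,c,C>0$ such that, with $[v]=[v]_{\gamma'}$, the following estimates hold for all $z\in I$, $\xi\in\R$ and $v,w\in H^1(\R_+)$:
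\begin{equation}\label{eq:2.8}
c\|v\|_\gamma^2\le P_1(v)+C[v]^2+C|p(v)|^2,
\end{equation}
\begin{equation}\label{eq:2.9}
|S_1(v,w)|\lesssim[v]\,\|w\|_\gamma+\|v\|_\gamma[w]+[v][w],
\end{equation}
\begin{equation}\label{eq:2.10}
\|v\|_\gamma\lesssim[v]+|p(v)|+\mathbf 1_{\mathcal J}(\xi)|v(0)|,
\end{equation}
where $\mathcal J=\{|\xi|\le\xi_1:|c_R|\xi|-1|\ge3\delta/2\}$.
\end{prop}

{\it Proof.} By Korn's inequality in the half-plane, $\cA_0(v,v)\gtrsim\|\nabla v\|_{L^2}^2$. If $|\xi|\ge\xi_1\gg1$, it follows that $\re\cB_0(v,e^{-2\gamma t}v)\gtrsim\|v\|^2_\gamma$. Then $\|v\|_\gamma\lesssim[v]$, which implies all three estimates.

Let $|\xi|\le\xi_1$, $f=v(0)$ and $\gamma'\le\gamma/4$. If $\rho_j$ is real and $\rho_j\ge2\gamma'$, then (\ref{eq:2.6}) gives
\begin{equation}\label{eq:2.11}
|n_j(t)|\le C_{\gamma'}e^{\gamma't}[v].
\end{equation}
Otherwise $\re\rho_j<2\gamma'$ and we integrate the equation for $n_j$ starting from $t=0$. In both cases we then integrate the equation for $A_j$ from $t=0$. This gives $|Y(t)|\le C_{\gamma'}e^{3\gamma't}(|f|+[v])$, and hence
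\begin{equation}\label{eq:2.12}
\|v\|_\gamma\le C_{\gamma'}(|f|+[v]).
\end{equation}

On ${\rm supp}\,\psi$ both $\rho_j$ are bounded below by a positive constant, so (\ref{eq:2.11}) holds there for both $j$ when $\gamma'$ is small. For such $\xi$ let $v^0$ be the decaying solution of the homogeneous system which has $n_p\equiv n_s\equiv0$ and the same $A_j(0)$ as $v$. It depends linearly on $f$, and $\|v-v^0\|_\gamma\le C_{\gamma'}[v]$. Put $p(v^0)=0$ for the other $\xi$. We claim that
\begin{equation}\label{eq:2.13}
|f|^2\lesssim|n_p(0)|^2+|n_s(0)|^2+|p(v^0)|^2
\end{equation}
with a constant independent of $\gamma'$. By compactness in $(\xi,z)$, it is enough to check that the right-hand side vanishes only for $f=0$. If $n_p(0)=n_s(0)=0$ and $f\ne0$, then $c_R|\xi|=z$ by (\ref{eq:2.7}) and Lemma \ref{lem2.1}. In this case $v^0$ has Cauchy data $(f,0)$, so it is a non-zero multiple of $U_\xi$ and $p(v^0)\ne0$. This proves (\ref{eq:2.13}). The estimate (\ref{eq:2.10}) follows from (\ref{eq:2.11})--(\ref{eq:2.13}).

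In $H^1(0,2)$ the function $v$ differs by $O([v])$ from the traction-free solution with initial value $f$. This yields (\ref{eq:2.9}), as well as
$$z^2P_1(v)=\sum_j\left(|B_j(0)|^2-\rho_j^2|A_j(0)|^2\right)+O([v]|f|+[v]^2).$$
If $\rho_j^2<4\gamma'^2$, the $j$-th term is at least $\frac12|n_j(0)|^2-C\gamma'^2|f|^2$. Otherwise it is $O(|n_j(0)||f|)$ and (\ref{eq:2.11}) applies. Therefore
$$z^2P_1(v)\ge\frac12\sum_j|n_j(0)|^2-C\gamma'^2|f|^2-C_{\gamma'}([v]|f|+[v]^2).$$
We fix $\gamma'$ small enough and obtain (\ref{eq:2.8}) from (\ref{eq:2.12}) and (\ref{eq:2.13}).
\eproof

\section{Approximate Rayleigh waves}

In Sections 3--6 we take $d=2$. After a dilation we may suppose that $\mathcal O\subset\{|x|<1\}$. Given $0<h\ll1$, we work in the domain $\Omega^h=h^{-1}\Omega$ with the spectral parameter $z=h\lambda$, and we keep the notations $L$ and $\cA$. Put
$$\cB_z(u,\varphi)=\cA(u,\varphi)-z^2(u,\varphi),\qquad\Omega_R=\{x\in\Omega^h:|hx|<R\}.$$
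Korn's inequality $\|u\|^2_{H^1}\lesssim\cA(u,u)+\|u\|^2_{L^2}$ holds on $\Omega^h$ uniformly in $h$. Let $\eps$ be a number such that
\begin{equation}\label{eq:3.1}
\omega(h)\le\eps\le h^{1/2}.
\end{equation}
Since $\Gamma$ is closed, we have $h\lesssim\eps$.

Parametrize $h^{-1}\Gamma$ by arclength, $y(s)$, $s\in\R/h^{-1}\ell\mathbb Z$, with $\Omega^h$ on the left. Write $y'=(\cos\theta,\sin\theta)$, so that $|\theta(s)-\theta(s')|\lesssim\eps(1+|s-s'|)$. Let $\theta_h=\theta*\phi_0$, where $\phi_0$ is a real even Schwartz function with integral one and Fourier transform supported in $[-\delta,\delta]$. The functions
$$\vartheta=\theta-\theta_h,\qquad k=\theta_h'$$
are periodic and $O(\eps)$. Set $\tau_h=(\cos\theta_h,\sin\theta_h)$, $\nu_h=(-\sin\theta_h,\cos\theta_h)$ and
$$\Phi(s,t)=y(s)+t\nu_h(s),\qquad0\le t\le T_0:=h^{-2/5}.$$
Since $\eps T_0\to0$, the differential of $\Phi$ is almost a constant rotation on $s$-intervals of length $O(T_0)$. Hence $\Phi$ is a $C^1$ diffeomorphism onto a collar of the boundary contained in $\Omega_1$. We regard $t$ as a Lipschitz function on $\Omega^h$, equal to $T_0$ outside the collar.

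For a vector field $u$ put $\widetilde u=(u\circ\Phi\cdot\tau_h,\,u\circ\Phi\cdot\nu_h)$. In the frame $(\tau_h,\nu_h)$ the columns of $\nabla u$ are
\begin{equation}\label{eq:3.2}
J^{-1}\left(\partial_s\widetilde u+k\widetilde u^\perp-\sin\vartheta\,\partial_t\widetilde u\right),\qquad\partial_t\widetilde u,
\end{equation}
where $\widetilde u^\perp=(-\widetilde u_2,\widetilde u_1)$, $J=\cos\vartheta-tk$ and $dx=J\,ds\,dt$. Using Fourier series in $s$, we extend the forms and norms of Section 2 and the operator $p$ to functions of $(s,t)$. If one of $u,\varphi$ is supported in the collar, then (\ref{eq:3.2}) implies
\begin{equation}\label{eq:3.3}
\begin{split}
|\cA(u,\varphi)-\cA_0(\widetilde u,\widetilde\varphi)|&+|(u,\varphi)-(\widetilde u,\widetilde\varphi)|\\
&\lesssim\eps\iint(1+t)(|\nabla\widetilde u|+|\widetilde u|)(|\nabla\widetilde\varphi|+|\widetilde\varphi|)\,ds\,dt.
\end{split}
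\end{equation}
Let $\zeta(t)=1-\chi_0(2t/T_0-1)$. Given a function $v(s,t)$, define $\cT v$ on $\Omega^h$ by $\widetilde{\cT v}=\zeta v$. In the presence of an exponential weight, commuting $\zeta$ produces errors $O(h^\infty)$. Hence, for every fixed $\eta>0$,
\begin{equation}\label{eq:3.4}
|\cB_0(\zeta\widetilde u,\varphi)-\cB_z(u,\cT\varphi)|\le C_\eta\,\eps\|u\|_{H^1(\Omega_1)}\|\varphi\|_{-\eta}.
\end{equation}

For functions on $\Omega^h$ we write $\|u\|_\eta$ for the norm of $\widetilde u$, the integration being over $t\le T_0$. With $m=e^{-\gamma t}+h^{1/2}$ and $1\le R\le\infty$ we also set
$$\|u\|_{(R)}^2=\int_{\Omega_R}m^2(|\nabla u|^2+|u|^2)\sim\|u\|_\gamma^2+h\|u\|^2_{H^1(\Omega_R)}.$$
For an antilinear functional $F$, let $\|F\|_*$ be the norm dual to $\|\cdot\|_{(\infty)}$.

Let $\cR_0$ be the span of the functions $e^{i\xi s}U_\xi(t)$ with $\xi\in2\pi h\ell^{-1}\mathbb Z$ and $|c_R|\xi|-1|\le2\delta$. Put $\cR=\cT\cR_0$ and equip both spaces with the $L^2$ norm. If $r=\cT r_0$, then
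$$\|r\|=(1+O(\eps))\|r_0\|,\qquad\|r_0\|_{-4\gamma}\lesssim\|r_0\|.$$
Let $\Pi$ be the orthogonal projection of $L^2(\Omega^h)$ onto $\cR$. Define a Hermitian operator $H$ on $\cR$ by $(Hr,r_1)=\cA(r,r_1)$, and functionals $Kr$ by
$$(Kr)(\varphi)=\cA(r,\varphi)-(Hr,\varphi).$$
Note that $Kr$ vanishes on $\cR$.

\begin{lemma}\label{lem3.1}
The eigenvalues of $H$, in increasing order, differ by $O(\eps)$ from the numbers $c_R^2\xi^2$ occurring in the definition of $\cR_0$. Moreover,
\begin{equation}\label{eq:3.5}
|(Kr)(\varphi)|\lesssim\eps\|r\|\,\|\varphi\|_{3\gamma},
\end{equation}
\begin{equation}\label{eq:3.6}
\|\Pi u\|\lesssim\|u\|_{3\gamma},\qquad\|p(\zeta\widetilde u)\|\lesssim\|\Pi u\|+\eps\|u\|_\gamma.
\end{equation}
\end{lemma}

{\it Proof.} The first assertion follows from (\ref{eq:2.2}), (\ref{eq:3.3}) and the min-max principle. For $r=\cT r_0$ put $r^\sharp=-c_R^2\cT\partial_s^2r_0\in\cR$. The same two formulas give
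$$|\cA(r,\varphi)-(r^\sharp,\varphi)|\lesssim\eps\|r\|\,\|\varphi\|_{3\gamma}.$$
Taking $\varphi\in\cR$ we get $\|Hr-r^\sharp\|\lesssim\eps\|r\|$, and (\ref{eq:3.5}) follows. The first bound in (\ref{eq:3.6}) is due to the decay of $U_\xi$. The second one holds because $(\zeta\widetilde u,r_0)=(u,\cT r_0)+O(\eps\|u\|_\gamma\|r_0\|)$.
\eproof

\section{A priori estimates}

Let $R_0(z)$ be the free outgoing resolvent of the Lam\'e operator. A function is called $z$-outgoing if near infinity it equals $R_0(z)g$ for some compactly supported $g$. We will use the following standard facts. They are proved as for the Laplacian (see \cite{kn:SZ} and Chapters 3 and 4 of \cite{kn:DZ}), and they need no regularity of $\Gamma$ beyond Korn's inequality and the local compactness of the embedding $H^1\subset L^2$.

First, for $\chi\in C_0^\infty(\R^2)$,
\begin{equation}\label{eq:4.1}
\|\chi(hx)R_0(z)\chi(hx)\|_{L^2\to H^1}\lesssim h^{-1},\qquad1/2\le\re z\le2,\quad|\im z|\le h.
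\end{equation}
Secondly, complex scaling outside a large ball realizes the outgoing problem for $\cB_z$, for small $|\arg z|$, as a holomorphic family of Fredholm operators of index zero from $H^1$ to its antidual. The resonances, with their multiplicities, are the characteristic values of this family.

Let $z\in I$ and let $u$ be outgoing, with $\cB_z(u,\cdot)=F$ compactly supported. By Green's formula, the flux
$$\cF(u):=-\im F(u)$$
is a positive combination of the squared $L^2$ norms of the far-field patterns of ${\rm div}\,u$ and ${\rm curl}\,u$. The following lemma is of a well-known type (compare \cite{kn:B}).

\begin{lemma}\label{lem4.1}
If $F$ is supported in $\Omega_3$, then
$$h\|u\|^2_{H^1(\Omega_{10}\setminus\Omega_8)}\lesssim\cF(u)+h^2\|u\|^2_{H^1(\Omega_6)}.$$
\end{lemma}

{\it Proof.} Outside $\Omega_3$ the functions ${\rm div}\,u$ and ${\rm curl}\,u$ are outgoing solutions of Helmholtz equations with wave numbers $k_j=z/c_j$, and $u$ is a linear combination of their first derivatives. By interior estimates, it suffices to bound their $L^2$ norms on $\Omega_{11}\setminus\Omega_7$. Expand them in Hankel functions and put $G_n(\varrho)=\varrho|H_n^{(1)}(k_j\varrho)|^2$. We use the monotonicity properties in Section 13.74 of \cite{kn:W}.

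If $|n|\le6k_j/h$, they give $G_n(\varrho)\lesssim G_n(\infty)$ for $\varrho\ge7/h$. These modes are therefore controlled by the flux. If $|n|>6k_j/h$, then $G_n$ is decreasing, and Bessel's equation gives $G_n''\ge cG_n$ on $[3/h,5/h]$. Hence $G_n(\varrho)\lesssim e^{-c'/h}\int_{3/h}^{4/h}G_n$ for $\varrho\ge5/h$.
\eproof

The main result of this section is the following

\begin{Theorem}\label{thm4.2}
Let $z\in I$ and $\cB_z(u,\cdot)=F$. If $u\in H^1(\Omega^h)$, then
\begin{equation}\label{eq:4.2}
\|u\|_{(\infty)}\lesssim\|F\|_*+\|\Pi u\|+h^{1/2}\|u\|_{L^2}.
\end{equation}
Suppose (\ref{eq:1.6}) fulfilled. Then there is $\eps_0>0$ such that, if $\eps\le\eps_0h^{1/2}$, $u$ is outgoing and $F$ is supported in $\Omega_2$, we have
\begin{equation}\label{eq:4.3}
\|u\|_{(9)}\lesssim\|F\|_*+\|\Pi u\|.
\end{equation}
\end{Theorem}

{\it Proof.} We first reduce to sources in $L^2$. Let $u_1=(L+1)^{-1}F$, and let $m_1$ be either $m$ or $e^{-3\gamma t}$. Since $|\nabla m_1|\le6\gamma m_1$, testing the equation against $m_1^{-2}u_1$ and using Korn's inequality gives, for $\gamma$ fixed small enough,
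\begin{equation}\label{eq:4.4}
\|u_1/m_1\|_{H^1}\lesssim\sup_\varphi|F(\varphi)|/\|m_1\varphi\|_{H^1}.
\end{equation}
Put $\chi=1$ in the case of (\ref{eq:4.2}). In the case of (\ref{eq:4.3}), let $\chi$ be a cut-off function of $hx$, supported in $\Omega_3$ and equal to $1$ near $\overline\Omega_2$. Then
\begin{equation}\label{eq:4.5}
(L-z^2)(u-\chi u_1)=(1+z^2)\chi u_1-[L,\chi]u_1.
\end{equation}
By (\ref{eq:4.4}) with $m_1=m$, we may thus suppose that $F=f\in L^2$, supported in $\Omega_3$ in the second case, and replace $\|F\|_*$ by $M_0:=\|f/m\|_{L^2}$.

Now $u\in H^2_{loc}$ in the interior. If $Z$ is a real Lipschitz vector field with compact support in $\Omega^h$, an integration by parts gives
$$2\re(f,Z\cdot\nabla u)=\int2\re\sigma(\nabla u):\overline{\nabla u\,DZ}-({\rm div}\,Z)\left(\sigma(\nabla u):\overline{\nabla u}-z^2|u|^2\right).$$
We take $Z=\chi_0(t-T)X(hx)$, where $T\ge1$ is fixed and $X$ is a smooth vector field supported in $|x|<9$ with $X\cdot\nu>0$ on $\Gamma$. Denote by $Q_T(u)$ the sum of the terms on the right in which $\chi_0$ is differentiated. Then
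\begin{equation}\label{eq:4.6}
Q_T(u)=2\re(f,Z\cdot\nabla u)+O\left(h\|u\|^2_{H^1(\Omega_9)}\right).
\end{equation}
Under the condition (\ref{eq:1.6}) we choose $X(x)=x$ for $|x|\le8$ and get
\begin{equation}\label{eq:4.7}
Q_T(u)+2hz^2\int_{\Omega_8}\chi_0(t-T)|u|^2=2\re(f,Z\cdot\nabla u)+O\left(h\|u\|^2_{H^1(\Omega_9\setminus\Omega_8)}\right).
\end{equation}

Put $v=\zeta\widetilde u$, and let $X_1(s),X_2(s)$ be the components of $X(hy(s))$ in the frame $(\tau_h,\nu_h)$. They satisfy $X_2\ge c>0$ and $X_j'=O(\eps)$. On the support of $\chi_0'(t-T)$ we have $\nabla t=\nu_h+O_T(\eps)$, so (\ref{eq:3.2}) implies
\begin{equation}\label{eq:4.8}
Q_T(u)=\iint\chi_0'(t-T)\left(X_2P(v)+X_1S(v,v)\right)ds\,dt+O_T(\eps\|v\|_\gamma^2),
\end{equation}
where $i\xi$ is replaced by $\partial_s$ in $P$ and $S$. In particular,
$$Q_1(u)=P_1(X_2^{1/2}v)+S_1(v,X_1v)+O(\eps\|v\|_\gamma^2).$$

Set $\cE=M_0+\|\Pi u\|+\eps\|u\|_{H^1(\Omega_1)}$. By (\ref{eq:3.4}) and (\ref{eq:3.6}) we have $[v]+\|p(v)\|\lesssim\cE$. The same bound holds with $v$ replaced by $av$, where $a=X_2^{1/2}$ or $a=X_1$. Indeed, since $a'=O(\eps)$,
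$$\cB_0(av,\varphi)=\cB_0(v,a\varphi)+O(\eps\|v\|_{H^1}\|\varphi\|_{H^1}).$$
Moreover, $p$ acts in $s$ by convolution with a Schwartz kernel which is $O(e^{-5\gamma t})$ in $t$, so $\|p(av)-ap(v)\|\lesssim\eps\|v\|_\gamma$. Summing (\ref{eq:2.8}) and (\ref{eq:2.9}) over $\xi$, we arrive at
\begin{equation}\label{eq:4.9}
\|u\|_\gamma^2\le CQ_1(u)+C\cE^2.
\end{equation}

Since $\eps^2\le h$ and $\|u\|_{H^1}\lesssim\|u\|_{L^2}+M_0$, the estimate (\ref{eq:4.2}) follows from (\ref{eq:4.6}) and (\ref{eq:4.9}). To prove (\ref{eq:4.3}), note that
$$\|u\|_{H^1(\Omega_9)}\lesssim\|u\|_{L^2(\Omega_{10})}+M_0,\qquad\cF(u)\le M_0\|u\|_{(9)}.$$
Hence (\ref{eq:4.7}), (\ref{eq:4.9}) and Lemma \ref{lem4.1} give
$$\|u\|^2_{(9)}\lesssim M_0^2+\|\Pi u\|^2+M_0\|u\|_{(9)}+(\eps^2h^{-1}+h)\|u\|^2_{(9)}.$$
The last term is absorbed when $\eps_0$ and $h$ are small.
\eproof

Observe that $\eps_0$ and the constants in this section are uniform for curves in a small $C^1$ neighbourhood of a fixed circle centered at the origin.

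\section{Proof of Theorems \ref{thm1} and \ref{thm2} in the plane}

If $\Pi w=0$, define $K^*w\in\cR$ by
$$(K^*w,r)=\cA(w,r)=\overline{(Kr)(w)},\quad r\in\cR.$$
By (\ref{eq:3.5}), $\|K^*w\|\lesssim\eps\|w\|_\gamma$. If in addition $\cB_z(w,\varphi)=F(\varphi)$ for all $\varphi\perp\cR$, then for arbitrary $\varphi$ we have
\begin{equation}\label{eq:5.1}
\cB_z(w,\varphi)=F(\varphi-\Pi\varphi)+(K^*w,\varphi).
\end{equation}

{\it Proof of Theorem \ref{thm1} for $d=2$.} Let $h\to0$ along a sequence on which $\eps=\omega(h)=o(h^{1/2})$. By Lemma \ref{lem3.1}, $H$ has an eigenvalue $z^2$ with $z\in I$. Let $r$ be a normalized eigenvector. By the Lax--Milgram theorem there is $w\in H^1(\Omega^h)$, $w\perp\cR$, such that
$$\cB_z(w,\varphi)-ih(w,\varphi)=(Kr)(\varphi),\quad\varphi\perp\cR.$$
Taking $\varphi=w$ and then the imaginary part, we get
\begin{equation}\label{eq:5.2}
h\|w\|_{L^2}^2\lesssim\eps\|w\|_\gamma.
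\end{equation}
By (\ref{eq:5.1}),
\begin{equation}\label{eq:5.3}
\cB_z(w,\cdot)=Kr+ihw+K^*w.
\end{equation}
Since $\|hw\|_*\le h^{1/2}\|w\|_{L^2}$, the estimates (\ref{eq:4.2}) and (\ref{eq:5.2}) give
$$\|w\|_{(\infty)}\lesssim\eps+\eps\|w\|_{(\infty)}+(\eps\|w\|_{(\infty)})^{1/2}.$$
Hence $\|w\|_{(\infty)}\lesssim\eps$, and so $\|w\|_{H^1}\lesssim\eps h^{-1/2}=o(1)$.

Since $\cB_z(r,\cdot)=Kr$, the function $u=r-w$ belongs to $D(L)$ and $(L-z^2)u=-ihw-K^*w$. Let $\chi\in C_0^\infty(\R^d)$ equal $1$ near $\Gamma$. Then $\|\chi(hx)u\|_{L^2}=1+o(1)$ and
\begin{equation}\label{eq:5.4}
\|(L-z^2)\chi(hx)u\|_{L^2}\lesssim h\|w\|_{H^1}+\eps\|w\|_\gamma\lesssim\eps h^{1/2}.
\end{equation}
In the original variables this is the required bound, with $\lambda_j=z/h$.

Since $u_j=R_\chi(\lambda_j)(L-\lambda_j^2)u_j$ for a suitable $\chi$, the bound (\ref{eq:1.5}) contradicts (\ref{eq:1.2}). Finally, the solution of (\ref{eq:1.1}) with data $(u_j,-i\lambda_ju_j)$ has energy comparable to $\lambda_j^2$. By Duhamel's formula it differs from $e^{-i\lambda_jt}u_j$ by a function of energy $t^2o(\lambda_j^2)$. Hence $p_R(t)=1$.
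\eproof

From now on we assume (\ref{eq:1.6}) and $\eps\le\eps_0h^{1/2}$.

\begin{prop}\label{prop5.1}
There is $c_0>0$ with the following property. If $\re z\in I$, $|\im z|\le c_0h$ and $F$ is supported in $\Omega_1$, then there is a unique $z$-outgoing $w=G(z)F$ such that $\Pi w=0$ and $\cB_z(w,\varphi)=F(\varphi)$ for all compactly supported $\varphi\perp\cR$. It is holomorphic in $z$ and
\begin{equation}\label{eq:5.5}
\|G(z)F\|_{(9)}\lesssim\|F\|_*.
\end{equation}
\end{prop}

{\it Proof.} The restriction of the scaled form to $\cR^\perp$ is again Fredholm of index zero, so it suffices to prove (\ref{eq:5.5}) for a given solution $w$. We reduce to the real frequency $z_0=\re z$ by a gluing argument of the type used in \cite{kn:V2}. Let $\chi_1,\chi_2$ be cut-off functions of $hx$ supported in $\Omega_2$, with $\chi_1=1$ near $\overline\Omega_1$ and $\chi_2=1$ near ${\rm supp}\,\chi_1$. Then $(1-\chi_2)w=R_0(z)g$, where $g=-[L,\chi_2]w$. Put $w^\flat=(R_0(z_0)-R_0(z))g$. By (\ref{eq:4.1}) and Cauchy's inequality,
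$$\|w^\flat\|_{H^1(\Omega_9)}\lesssim h^{-2}|\im z|\,\|g\|_{L^2}\lesssim c_0\|w\|_{H^1(\Omega_2)}.$$
The function $w_1=w+(1-\chi_1)w^\flat$ is $z_0$-outgoing, $\Pi w_1=0$, and
$$\cB_{z_0}(w_1,\cdot)=\cB_z(w,\cdot)+(z^2-z_0^2)\chi_2w-[L,\chi_1]w^\flat.$$
The last two terms have $L^2$ norm $O(c_0h\|w\|_{H^1(\Omega_2)})$, so their $*$-norm is $O(c_0\|w\|_{(9)})$. Also $\|w_1-w\|_{(9)}\lesssim c_0\|w\|_{(9)}$. Thus (\ref{eq:4.3}) and (\ref{eq:5.1}) give
$$\|w\|_{(9)}\lesssim\|F\|_*+(\eps+c_0)\|w\|_{(9)},$$
which implies (\ref{eq:5.5}) for small $c_0$.
\eproof

Introduce the operators on $\cR$
$$\Sigma(z)=K^*G(z)K,\qquad M(z)=H-z^2-\Sigma(z).$$
By (\ref{eq:3.5}) and (\ref{eq:5.5}),
\begin{equation}\label{eq:5.6}
\|\Sigma(z)\|\lesssim\eps^2.
\end{equation}
Let $f\in L^2$ be supported in $\Omega_1$. An outgoing function $u=r+w$, with $r\in\cR$ and $\Pi w=0$, solves $\cB_z(u,\cdot)=f$ if and only if
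\begin{equation}\label{eq:5.7}
w=G(z)(f-Kr),\qquad M(z)r=\Pi f-K^*G(z)f.
\end{equation}
This is the Schur complement formula for the scaled operator. It follows that in the rectangle of Proposition \ref{prop5.1} the numbers $h\lambda$, where $\lambda$ runs over the resonances, are the zeros of $\det M(z)$, with the same multiplicities.

\medskip

{\it Proof of Theorem \ref{thm2}.} Take $\eps=\omega(h)=o(h^{1/2})$. Since $H$ is Hermitian, (\ref{eq:5.6}) shows that the zeros of $\det M$ satisfy $|\im z|\lesssim\eps^2$. This is (\ref{eq:1.7}).

By Lemma \ref{lem3.1}, the number of eigenvalues of $H^{1/2}$ in an interval $[z_1,z_2]\subset I$ equals
\begin{equation}\label{eq:5.8}
\frac{\ell(z_2-z_1)}{\pi c_Rh}+O(\eps/h).
\end{equation}
Hence every subinterval of $I$ of length $\eps$ contains a point at distance at least $ch$ from these eigenvalues. Consider a rectangle whose vertical sides pass through two such points and whose horizontal sides lie on $\im z=\pm c_0h$. On its boundary $\|(H-z^2)^{-1}\|\lesssim h^{-1}$, while $\|\Sigma(z)\|=o(h)$. So $H-z^2-a\Sigma(z)$ is invertible there for $0\le a\le1$. By the argument principle, $\det M(z)$ and $\det(H-z^2)$ have the same number of zeros inside.

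Comparing with slightly larger and slightly smaller rectangles, we see that (\ref{eq:5.8}) also counts the zeros of $\det M$ with $1<\re z\le1+\delta/2$, when $z_1=1$ and $z_2=1+\delta/2$. With $h=\Lambda^{-1}$ this means that
$$N((1+\delta/2)\Lambda)-N(\Lambda)=\frac{\ell\,\delta\Lambda}{2\pi c_R}+O(\Lambda\omega(1/\Lambda)).$$
Summation over a geometric progression gives (\ref{eq:1.8}).
\eproof

\section{Proof of Theorem \ref{thm3}}

Given $b>1$ and $0<\kappa\ll1$, let $\mathcal N=\{4\lfloor b^j\rfloor:j\ge1\}$. Let $\Gamma$ be the curve of length $\pi$ whose tangent angle at arclength $s$ is
$$-2s+\kappa\sum_{n\in\mathcal N}n^{-\alpha}\cos ns.$$
This angle decreases by $\pi$ when $s$ increases by $\pi/2$. Hence $\Gamma$ is closed and centrally symmetric, and we put its center at the origin. It is $O(\kappa)$-close in $C^{1,\alpha}$ to the circle of radius $1/2$. For small $h$ we have (\ref{eq:3.1}) with
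$$\eps=C_0\kappa h^\alpha,$$
where $C_0$ depends only on $b$ and $\alpha$. In particular, $\eps\le\eps_0h^{1/2}$ if $\kappa$ is small. The constants in this section do not depend on $\kappa$, but $h$ is taken small in terms of $\kappa$.

\begin{prop}\label{prop6.1}
One can choose $b$, $\delta$ and then $\kappa_0>0$ so that, for $0<\kappa\le\kappa_0$ and small $h$,
\begin{equation}\label{eq:6.1}
\im(\Sigma(z)r,r)\ge c\,\eps^2\|r\|^2,\quad r\in\cR,\quad z\in I.
\end{equation}
\end{prop}

{\it Proof.} Let $r=\cT r_0$, $\|r\|=1$, $w=G(z)Kr$ and $v=\zeta\widetilde w$. Then $\|w\|_{(9)}\lesssim\eps$. By (\ref{eq:5.1}) we have $\cB_z(w,\cdot)=Kr+K^*w$, and therefore $\im(\Sigma(z)r,r)=\cF(w)$. Since $\eps\|w\|_{H^1(\Omega_1)}\lesssim\eps^2h^{-1/2}\lesssim\kappa\eps$, it follows from (\ref{eq:3.4}) and (\ref{eq:3.5}) that $\cB_0(v,\cdot)=F_1+F_2$, where $F_1(\varphi)=(Kr)(\cT\varphi)$ and
\begin{equation}\label{eq:6.2}
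|F_1(\varphi)|\lesssim\eps\|\varphi\|_{3\gamma},\qquad|F_2(\varphi)|\le C_\eta\kappa\eps\|\varphi\|_{-\eta}
\end{equation}
for every $0<\eta\le\gamma$.

We first show that $F_1$ excites bulk waves. Let $\mathbf e_\xi(s)$ be the exponentials $e^{i\xi s}$ normalized in $L^2$, and let $0<\xi_0<(4c_p)^{-1}$. Consider the functions
\begin{equation}\label{eq:6.3}
W=\sum_{|\xi|\le\xi_0}\mathbf e_\xi(s)W_\xi(t),\qquad\sum_\xi|W_\xi(0)|^2=1,
\end{equation}
where the $W_\xi$ are traction-free solutions. Both $\rho_j$ are imaginary and bounded away from zero for these $\xi$, so $|W_\xi|+|W_\xi'|\lesssim|W_\xi(0)|$.

\begin{lemma}\label{lem6.2}
For suitable $\xi_0$, $b$ and $\delta$, independent of $r$, $z$, $\kappa$ and $h$, there is a function (\ref{eq:6.3}) with $|F_1(W)|\ge c\eps$.
\end{lemma}

{\it Proof.} We expand $F_1(W)=\cA(r,\cT W)-(Hr,\cT W)$ in powers of $\vartheta$ and $k$ by means of (\ref{eq:3.2}). The frequencies of $k$ lie in $[-\delta,\delta]$, those of the elements of $\cR_0$ are close to $\pm1/c_R$, and those of $W$ lie in $[-\xi_0,\xi_0]$. So the terms of order zero and the terms linear in $k$ vanish, and we are left with
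$$F_1(W)=-\iint\vartheta\left(\partial_tr_0\cdot\overline{\sigma(\nabla W)e_1}+\sigma(\nabla r_0)e_1\cdot\overline{\partial_tW}\right)ds\,dt+O(\eps^2).$$
Write $r_0=\sum a_{\xi'}\mathbf e_{\xi'}U_{\xi'}$ and $\vartheta=\sum\vartheta_qe^{iqs}$. Then
\begin{equation}\label{eq:6.4}
F_1(W)=-\sum_{|\xi|\le\xi_0}\sum_{\xi'}\vartheta_{\xi-\xi'}\,a_{\xi'}\,V(\xi',\xi,z)\cdot\overline{W_\xi(0)}+O(\eps^2),
\end{equation}
where the continuous $\C^2$-valued function $V$ is defined by
$$V\cdot\overline{W_\xi(0)}=\int_0^\infty\left(U_{\xi'}'\cdot\overline{\sigma(\nabla W_\xi)e_1}+\sigma(\nabla U_{\xi'})e_1\cdot\overline{W_\xi'}\right)dt.$$

Let us compute $V$ at $\xi'=\pm1/c_R$, $\xi=0$, $z=1$. Put $U=U_{\xi'}$, $\mathbf t_U=\sigma(\nabla U)e_2$ and $\mathbf t_W=\sigma(\nabla W_0)e_2$. The equations read
$$i\xi'\sigma(\nabla U)e_1=-\mathbf t_U'-U,\qquad\mathbf t_W'=-W_0,\qquad\mathbf t_W(0)=0.$$
The symmetry of the form $\sigma(G_1):\overline{G_2}$, applied to $\nabla U'$ and $\nabla W_0$, gives
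$$i\xi'U'\cdot\overline{\sigma(\nabla W_0)e_1}=\mathbf t_U'\cdot\overline{W_0'}-U''\cdot\overline{\mathbf t_W}.$$
Therefore
$$i\xi'V\cdot\overline{W_0(0)}=-\int_0^\infty\left(U''\cdot\overline{\mathbf t_W}+U\cdot\overline{W_0'}\right)dt=-\int_0^\infty(U\cdot\overline{W_0})'\,dt=U(0)\cdot\overline{W_0(0)}.$$
Thus $V=(i\xi')^{-1}U_{\xi'}(0)$. By (\ref{eq:2.7}), $U_{\pm1/c_R}(0)$ is a non-zero multiple of $(\beta,\mp2i\mu_0\rho_p/c_R)$, with $\beta,\rho_p>0$. These two vectors are linearly independent. By continuity, for small $\xi_0$ and $\delta$,
\begin{equation}\label{eq:6.5}
|x_+V(\xi_+',\xi,z)+x_-V(\xi_-',\xi,z)|^2\gtrsim|x_+|^2+|x_-|^2,\quad x_\pm\in\C,
\end{equation}
whenever $|\xi|\le\xi_0$, $|c_R\xi'_\pm\mp1|\le2\delta$ and $z\in I$.

We fix such a $\xi_0$, take $b$ with $0<b-1<c_R\xi_0/2$, and require in addition that $16\delta<b-1$. In (\ref{eq:6.4}) the frequency $q=\xi-\xi'$ satisfies $|q|\ge(2c_R)^{-1}>\delta$. For such $q$ we have $\vartheta_q=\kappa n^{-\alpha}/2$ if $|q|=hn$ with $n\in\mathcal N$, and $\vartheta_q=0$ otherwise. In this range the points of $h\mathcal N$ are at least $(b-1)/(4c_R)$ apart. Hence, for each $\xi$, at most one positive and one negative $\xi'$ contribute to (\ref{eq:6.4}).

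On the other hand, there is $n\in\mathcal N$ with $|hn-1/c_R|\le\xi_0/2$. So each $\xi'$ contributes to one of the frequencies $\xi=\xi'\mp hn\in[-\xi_0,\xi_0]$, with a coefficient $\vartheta_q\gtrsim\eps$. By (\ref{eq:6.5}), the supremum over $W$ of the modulus of the double sum in (\ref{eq:6.4}) is at least $c\eps(\sum|a_{\xi'}|^2)^{1/2}$.
\eproof

We will now choose a large $T$, then a small $\eta$, and finally $\kappa$. Let $v_\flat$ be the part of $v$ with frequencies $|\xi|\le\xi_0$, and put $\varphi=(1-\chi_0(t-T))W$. Since $W$ is a traction-free solution, $\cB_0(v,\varphi)$ contains only the terms in which $\chi_0$ is differentiated. By (\ref{eq:6.2}),
$$\cB_0(v,\varphi)=F_1(W)+O(\eps e^{-3\gamma T})+O_T(\kappa\eps).$$
Hence Lemma \ref{lem6.2} implies, for $T\gg1$ and $\kappa$ small,
\begin{equation}\label{eq:6.6}
\iint\chi_0'(t-T)(|\nabla v_\flat|^2+|v_\flat|^2)\,ds\,dt\ge c\eps^2,
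\end{equation}
with $c>0$ independent of $T$.

Next we bound $P_T(v)$ from below. Let $v_\sharp$ be the part of $v$ with $|\xi|>\xi_1$. Testing against $e^{-2\gamma|t-T|}v_\sharp$ and using (\ref{eq:6.2}) and the coercivity of $\cB_0$ at these frequencies, we get
$$\|e^{-\gamma|t-T|}v_\sharp\|_{H^1}\lesssim\eps e^{-\gamma T}+C_T\kappa\eps.$$
For $|\xi|\le\xi_1$ we use the system (\ref{eq:2.3}). All norms below include the $\ell^2$ norm in $\xi$. By (\ref{eq:6.2}) we can take $g\le g^{(1)}+g^{(2)}$ with
$$\|e^{3\gamma t}g^{(1)}\|_{L^2}\lesssim\eps,\qquad\|e^{-\eta t}g^{(2)}\|_{L^2}\le C_\eta\kappa\eps.$$
In $L^2(T,T+1)$, for $\kappa$ small in terms of $T$ and $\eta$, we then have
$$\|Y\|\lesssim\eps e^{\gamma T},\qquad\|g\|+\|\mathbf 1_{\{\rho_j^2\ge4\eta^2\}}n_j\|\lesssim\eps e^{-3\gamma T},$$
where the last bound comes from (\ref{eq:2.6}). The $j$-th term in (\ref{eq:2.4}) is $O(|n_j||Y|)$ if $\rho_j^2\ge4\eta^2$, and it is at least $-4\eta^2|Y|^2$ otherwise. For $|\xi|\le\xi_0$ the sum of the two terms is at least $c|Y|^2$. Together with (\ref{eq:6.6}), this shows that
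$$P_T(v)\ge\left(c-Ce^{-2\gamma T}-C\eta^2e^{2\gamma T}\right)\eps^2.$$
For our curve and $X(x)=x$ we have $X_1=O(\kappa)$ and $X_2=1/2+O(\kappa)$. Taking $\eta=e^{-2\gamma T}$, we obtain from (\ref{eq:4.8})
\begin{equation}\label{eq:6.7}
Q_T(w)\ge\left(c-Ce^{-2\gamma T}-C_T\kappa\right)\eps^2.
\end{equation}

It remains to bound $Q_T(w)$ from above. Apply the reduction (\ref{eq:4.5}) to $w$, with $F=Kr+K^*w$. By (\ref{eq:4.4}) with $m_1=e^{-3\gamma t}$, the function $u_1$ and the new source $f$ satisfy
$$\|e^{3\gamma t}u_1\|_{H^1}+\|e^{3\gamma t}f\|_{L^2}\lesssim\eps.$$
The function $u=w-\chi u_1$ has the same flux as $w$, and $\|u\|_{(9)}\lesssim\eps$. Since $Z$ is supported in $t\ge T$,
$$|Q_T(u)-Q_T(w)|+|(f,Z\cdot\nabla u)|\lesssim\eps^2e^{-2\gamma T}.$$
Thus (\ref{eq:4.7}) and Lemma \ref{lem4.1} give
$$Q_T(w)\le C\left(\cF(w)+\eps^2e^{-2\gamma T}+h\eps^2\right),$$
with $C$ independent of $T$. Combining this with (\ref{eq:6.7}), and choosing first $T$ and then $\kappa$, we get $\cF(w)\ge c\eps^2$.
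\eproof

Now fix $\kappa$. By (\ref{eq:5.6}) and Cauchy's inequality, the bound (\ref{eq:6.1}) persists, with $c/2$ in place of $c$, for $\re z=1$ and $|\im z|\le c_1h$, if $c_1$ is small. Recall that $\eps^2\lesssim h$. Taking the imaginary part of $(M(z)r,r)$, we conclude that
$$\|M(z)^{-1}\|\lesssim\eps^{-2}\quad\mbox{for}\quad\re z=1,\quad|\im z|\le c_2\eps^2.$$
With $h=(\re\lambda)^{-1}$ this gives the resonance-free region (\ref{eq:1.9}). Furthermore, in (\ref{eq:5.7}) we have $\|f\|_*\le h^{-1/2}\|f\|_{L^2}$, and hence
$$\|r\|\lesssim\eps^{-2}\|f\|_{L^2},\qquad\|w\|_{L^2(\Omega_1)}\lesssim h^{-1}\|f\|_{L^2}+\eps h^{-1/2}\|r\|\lesssim\eps^{-2}\|f\|_{L^2}.$$
In the original variables this is $\|R_\chi(\lambda)\|\lesssim h^2\eps^{-2}\sim|\lambda|^{2\alpha-2}$, for $\chi$ supported in $|x|<1$.

To pass to an arbitrary $\chi$, take $\chi_1\in C_0^\infty(|x|<1)$ equal to $1$ near $\mathcal O$, and $\chi_2\in C_0^\infty(|x|<1)$ equal to $1$ near ${\rm supp}\,\chi_1$. It suffices to use (\ref{eq:4.1}), the identity
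$$(L-\lambda^2)^{-1}=(1-\chi_1)R_0(\lambda)(1-\chi_2)+(L-\lambda^2)^{-1}\left(\chi_2+[L,\chi_1]R_0(\lambda)(1-\chi_2)\right)$$
and its transpose. This completes the proof of Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm1} in higher dimensions}

Let $d\ge3$ and $\eps=h^\alpha$. Take a $C^{1,\alpha}$ defining function $\varrho$ of $\Gamma$, and let $\varrho_h$ be its mollification at scale $h$ with an even, compactly supported kernel. Then
$$|\varrho_h-\varrho|\lesssim h\eps,\qquad|\nabla(\varrho_h-\varrho)|\lesssim\eps,\qquad|\nabla^2\varrho_h|\lesssim\eps/h.$$
Hence the component $\Gamma_h$ of $h^{-1}\{\varrho_h=0\}$ near $h^{-1}\Gamma$ is a smooth closed hypersurface with second fundamental form $O(\eps)$. If $\nu_h$ denotes its normal, then
$$h^{-1}\Gamma=\{y+a(y)\nu_h(y):y\in\Gamma_h\},\qquad|a|+|\nabla a|\lesssim\eps.$$
We use the collar $\Phi(y,t)=y+(t+a(y))\nu_h(y)$, $0\le t\le T_0$. Let $\widetilde u$ consist of the components of $u\circ\Phi$ in $T_y\Gamma_h$ and along $\nu_h(y)$. Then (\ref{eq:3.3}) holds, with $\cA_0$ the elastic form of the product manifold $\Gamma_h\times\R_+$.

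The curvature of $\Gamma_h$ is $O(\eps^2)$. By the Bochner identities, tangent fields $X$ on $\Gamma_h$ satisfy, modulo $O(\eps^2\|X\|^2)$,
$$\|\nabla X\|^2\equiv\|{\rm div}\,X\|^2+\|dX\|^2,\qquad\tfrac12\|\nabla X+{}^t\nabla X\|^2\equiv2\|{\rm div}\,X\|^2+\|dX\|^2,$$
where $X$ is identified with a one-form. We absorb these errors in (\ref{eq:3.3}). The Hodge decomposition then splits $\cA_0$ into modes of two types.

If $\phi$ is a normalized eigenfunction of $-\Delta_{\Gamma_h}$ with eigenvalue $\xi^2$, $\xi\ge0$, the mode
$$v_1(t)(i\xi)^{-1}\nabla\phi+v_2(t)\phi\,\nu_h$$
carries the form $\cA_0$ of Section 2, with $v_1$ absent for $\xi=0$. If $X$ is a normalized divergence-free eigenfield of the Hodge Laplacian with eigenvalue $\xi^2$, the shear mode $v(t)X$ carries the form $\mu_0\int(|v'|^2+\xi^2|v|^2)dt$.

We define $\cR_0$ and $p$ by means of the modes of the first type. Then (\ref{eq:3.4}) and Lemma \ref{lem3.1} hold with the same proofs. Since $\Gamma_h$ contains almost Euclidean balls of radius tending to infinity, truncated plane waves show that there are eigenvalues $\xi^2$ with $c_R\xi\to1$. So $H$ has an eigenvalue $z^2$ with $z\in I$. Define $r$ and $w$ as in Section 5. They satisfy (\ref{eq:5.2}), (\ref{eq:5.3}) and $\|w\|_{H^1}\lesssim\|w\|_{L^2}+\eps$. The following estimate replaces Theorem \ref{thm4.2}.

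\begin{prop}\label{prop7.1}
We have
\begin{equation}\label{eq:7.1}
\|w\|_\gamma\lesssim\eps^{2/3}+\eps^{1/6}\|w\|_{H^1}.
\end{equation}
\end{prop}

{\it Proof.} Put $v=\zeta\widetilde w$. By (\ref{eq:3.4}), (\ref{eq:3.6}) and (\ref{eq:5.3}),
$$[v]+\|p(v)\|\lesssim\eps(1+\|w\|_{H^1}).$$
We apply (\ref{eq:2.10}) to the modes of the first type. A shear mode satisfies the system (\ref{eq:2.3}) with $j=s$ only. So the proof of (\ref{eq:2.12}) gives $\|v\|_\gamma\lesssim[v]+|v(0)|$ for it, and the last term can be omitted if $\xi>\xi_1$. Hence
\begin{equation}\label{eq:7.2}
\|w\|_\gamma\lesssim\eps(1+\|w\|_{H^1})+\mathcal M,
\end{equation}
where $\mathcal M^2$ is the sum of $|v(0)|^2$ over the modes of the first type with $\xi\in\mathcal J$ and the shear modes with $\xi\le\xi_1$.

Let $T=\eps^{-1/3}$. For each of these modes we choose a solution $W$ of the homogeneous equation whose traction at $t=0$ equals $v(0)$. For the first type, Lemma \ref{lem2.1} allows us to take a combination of the functions (\ref{eq:2.1}) with coefficients $O(|v(0)|)$. For a shear mode we take
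$$W=-v(0)\frac{e^{-\rho_st}}{\mu_0\rho_s}\quad\mbox{if}\quad|\rho_s|\ge T^{-1},\qquad W=v(0)\frac{\sinh\rho_st}{\mu_0\rho_s}\quad\mbox{if}\quad|\rho_s|<T^{-1}.$$
In all cases $|W|\lesssim T|v(0)|$ on $[0,2T]$. Moreover, the commutator of the equation with $1-\chi_0(t/T-1)$, applied to $W$, is $O(T^{-1}|v(0)|)$ and is supported in $[T,2T]$.

Let $\varphi$ be the sum of the functions $(1-\chi_0(t/T-1))W$ over these modes. It is supported where $\zeta=1$. By Green's formula,
$$\mathcal M^2\lesssim|\cB_0(v,\varphi)|+T^{-1/2}\mathcal M\|v\|_{L^2}.$$
Furthermore, $\|\varphi\|_\gamma\lesssim T\mathcal M$ and $\|(1+t)\varphi\|_{H^1}\lesssim T^{5/2}\mathcal M$. Since $h\le\eps$, it follows from (\ref{eq:3.3}) and (\ref{eq:5.3}) that
$$|\cB_0(v,\varphi)|\lesssim\eps T\mathcal M+\eps T^{5/2}\mathcal M\|w\|_{H^1}.$$
Thus $\mathcal M\lesssim\eps T+(\eps T^{5/2}+T^{-1/2})\|w\|_{H^1}$, and (\ref{eq:7.1}) follows from (\ref{eq:7.2}).
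\eproof

By (\ref{eq:5.2}) and (\ref{eq:7.1}),
$$h\|w\|_{L^2}^2\lesssim\eps^{5/3}+\eps^{7/6}\|w\|_{L^2}.$$
Since $h\le\eps$, this gives $h\|w\|_{H^1}\lesssim\eps^{7/6}$. For $\alpha>6/7$ we get $\|w\|_{H^1}=o(1)$, and then $\eps\|w\|_\gamma\lesssim\eps^{7/6}$ by (\ref{eq:7.1}). As in (\ref{eq:5.4}), the function $\chi(hx)(r-w)$ has norm $1+o(1)$ and is a quasimode with error $O(\eps^{7/6})$. In the original variables the error is $O(\lambda_j^{2-7\alpha/6})=o(\lambda_j)$. The remaining assertions of Theorem \ref{thm1} follow as in Section 5.

\end{document}
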